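\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,times,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\WD{\mathscr{W\!\!D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\title{From binomial thinning to rock-paper-scissors:\\
       A short proof of the log-exp gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs, Hwang and Itoh showed that the number of rounds needed to
select a leader by a generalized rock-paper-scissors game is either
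logarithmic, with bounded variance and an oscillating distribution, or
exponential, with an exponential limit law. We give a short and
self-contained proof with the same error terms. In the logarithmic
case, one telescoping sum and one binomial-Poisson inequality yield
the mean, the variance and the distribution together. No complex
analysis is used.
\end{abstract}

\section{Introduction}\label{intro}

A group of $n$ candidates can choose a leader by playing a game of
chance repeatedly and dismissing the losers after each round. How long
this takes depends strongly on the game, as two familiar examples show.

In the first, everybody tosses a fair coin, and those with tails leave
unless there are no heads. Work on the number $X_n$ of rounds goes
back to Bruss and O'Cinneide \cite{BrOc} and to Prodinger \cite{Pr},
who found that $\E(X_n)-\log_2n$ is asymptotically a periodic function
of $\log_2n$. Fill, Mahmoud and Szpankowski \cite{FiMaSz} showed that
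the variance is bounded and that
\begin{equation}\label{fair}
    \PP(X_n\le\lfloor\log_2n\rfloor+\ell)
    =\frac{z}{e^z-1}+O\left(n^{-1}\right),
    \qquad z=2^{\{\log_2n\}-\ell},
\end{equation}
where $\{x\}=x-\lfloor x\rfloor$. Biased coins are treated in
\cite{JaSz}, and Burnol \cite{Bu} recently gave a full expansion of
the mean for fair coins.

The second example is rock-paper-scissors, or Janken. Almost every
round is now a tie, and Maehara and Ueda \cite{MaUe} proved that, for
equally likely hands,
\begin{equation}\label{rps}
    3\left(\tfrac23\right)^nX_n\dto\mathrm{Exp}(1),
\end{equation}
the exponential law with mean one; see also \cite{JeYo}.

The \emph{log-exp gap theorem} of Fuchs, Hwang and Itoh
\cite[Theorems 1--3]{FuHwIt} says that every game in a wide class
behaves like one of these two. For the logarithmic case, their proof
sets up three functional equations for Poisson generating functions
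and bounds the solutions in the complex plane, by arguments adapted
from \cite{FuHwItMa}. It then uses Mellin inversion for the moments
and analytic de-Poissonization \cite{JacSz} to return to fixed $n$.
The exponential case is proved by a double induction on the moments.

We know of no other proof of the whole theorem. The closest
probabilistic result is due to Janson, Lavault and Louchard
\cite{JaLaLo}, who obtain the mean and the distribution for a large
class of elimination procedures by coupling. Their theorem has error
$o(1)$ and does not cover the variance. It also assumes a stochastic
monotonicity which, as they point out, already fails for a coin with
survival probability below $\frac12$. Other probabilistic treatments
of coin-tossing are \cite{GrHa,Mo}, and an elementary approach to
de-Poissonization in general is developed in \cite{Za}.

The purpose of this note is to prove the gap theorem in full by
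elementary means. We keep the basic observation of \cite{FuHwIt} that
a logarithmic game is a binomial thinning up to an exponentially small
defect; the iteration of such a relation in the Poisson model appears
in \cite{FuHwIt,FuHwItMa}. The simplification comes from two changes.
First, we iterate \emph{before} passing to the Poisson model. Only the
defect then has to be Poissonized, and for this a weighted form of
Le~Cam's inequality \cite{LeC} suffices. Second, we do this for an
arbitrary test function of the centered variable, so that one estimate
covers mean, variance and distribution. In the exponential case, the
inductions are replaced by Minkowski's inequality.

The complete proof is in Section~\ref{main}. Section~\ref{examples}
recovers \eqref{fair} and \eqref{rps}, Section~\ref{ext} records two
by-products, and Section~\ref{con} comments on the origin of the
error term.

\section{The dichotomy for the number of rounds}\label{main}

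After recalling the model, we prove a crude moment bound that serves
both kinds of games, and then take the two kinds in turn.
Theorems~\ref{thm1}--\ref{thm3} below are Theorems 1--3 of
\cite{FuHwIt}.

\subsection{Generalized Janken games}

There are $m\ge2$ hands, with positive probabilities $p_1,\dots,p_m$.
Write $p(S)$ for the total probability of a set $S$ of hands. A game
is specified by a family $\WD$ of \emph{win-or-defeat (WOD) sets} of
hands, each $S\in\WD$ being split into two non-empty parts, the
winning hands $W_S$ and the losing hands $D_S$. In every round the
remaining players draw hands independently. If the set $S$ of hands
shown is in $\WD$, the players with a hand in $D_S$ leave; otherwise
the round is a tie and all stay. As in \cite{FuHwIt}, some WOD set is
assumed to have two elements, since two players could otherwise never
finish. Let $X_n$ be the number of rounds until one of $n$ players is
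left, so that $X_1=0$.

Put $\rho:=\max_{S\in\WD}p(S)$, and let $\nu$ be the number of WOD
sets with $p(S)=\rho$. The game is a \emph{log-game} if $\rho=1$ and
an \emph{exp-game} if $\rho<1$.

Let $I_n$ be the number of survivors of a round with $n\ge2$ players,
and let $\varpi_n:=\PP(I_n<n)$. The two-element WOD set makes every
$\varpi_n$ positive. The probability that exactly the hands in $S$ are
shown lies between $p(S)^n-m(p(S)-p_*)^n$ and $p(S)^n$, where
$p_*:=\min_ip_i$. Hence
\begin{equation}\label{notie}
    \varpi_n\sim\nu\rho^n.
\end{equation}
The number $T_n$ of rounds up to and including the first elimination
is geometric on $\{1,2,\dots\}$ with parameter $\varpi_n$.

Write $\|X\|_d:=\E(|X|^d)^{1/d}$. The following comparison with a sum
of geometric variables is standard; see \cite{JaLaLo} for its use with
$d=1$.

\begin{lmm}\label{crude}
For each integer $d\ge1$, we have $\|X_n\|_d=O(n)$ in a log-game and
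$\|X_n\|_d=O(\rho^{-n})$ in an exp-game.
\end{lmm}
\begin{proof}
By the binomial series and \eqref{notie},
\[
    \E(T_j^d)\le\E\bigl(T_j(T_j+1)\cdots(T_j+d-1)\bigr)
    =d!\,\varpi_j^{-d}=O(\rho^{-jd})\qquad(j\ge2).
\]
The number of rounds played with exactly $j$ players is zero if that
group size is skipped, and has the law of $T_j$ given that it is
reached. By Minkowski's inequality,
$\|X_n\|_d\le\sum_{2\le j\le n}\|T_j\|_d
=O\bigl(\sum_{2\le j\le n}\rho^{-j}\bigr)$.
\end{proof}

\subsection{Log-games}\label{log-case}

Let $\rho=1$. Then the set of all hands is a WOD set. Denote its
winning part by $W$, and put $\alpha:=p(W)\in(0,1)$. We also fix
\[
    c:=p_*/2,\qquad q:=1-c.
\]

\paragraph{Binomial and Poisson averages.}
For a sequence $f(0),f(1),\dots$ of at most polynomial growth,
$0\le t\le1$ and $x\ge0$, let
\[
    B_tf(n):=\E f\bigl(\Bin(n,t)\bigr),\qquad
    \tilde f(x):=e^{-x}\sum_{j\ge0}f(j)\frac{x^j}{j!}.
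\]
A thinned binomial variable is binomial, and a thinned Poisson
variable is Poisson:
\begin{equation}\label{thin}
    B_sB_t=B_{st},\qquad \widetilde{B_tf}(x)=\tilde f(tx).
\end{equation}
The two averages are compared by Le~Cam's convolution argument
\cite{LeC}, carried out in a weighted norm.

\begin{lmm}\label{lecam}
If $|f(j)|\le q^j$ for all $j\ge0$, then for $n\ge1$ and $0\le t\le1$,
\[
    \bigl|B_tf(n)-\tilde f(nt)\bigr|\le 2e\,nt^2e^{-cnt}.
\]
\end{lmm}
\begin{proof}
The norm $\|\sum_ja_jw^j\|:=\sum_j|a_j|q^j$ on power series is
submultiplicative. With $a:=1-t+tw$ and $b:=e^{t(w-1)}$, the left-hand
side is at most $\|a^n-b^n\|$. We have $\|a\|=1-ct\le e^{-ct}=\|b\|$.
The coefficients of $a-b$ add up to zero, and the only one that can be
positive is $t(1-e^{-t})\le t^2$; thus $\|a-b\|\le2t^2$. Therefore
\[
    \|a^n-b^n\|
    =\Bigl\|(a-b)\sum_{0\le i<n}a^ib^{n-1-i}\Bigr\|
    \le2nt^2e^{-c(n-1)t}\le 2e\,nt^2e^{-cnt}.\qedhere
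\]
\end{proof}

\paragraph{The defect of one round.}
Fix an integer $d\ge1$ and a function $\phi:\R\to\R$ with
\[
    |\phi(x)|\le(1+|x|)^d.
\]
\emph{All $O$-constants in this subsection depend only on the game and
on $d$.} For real $y$, define two sequences $u_y$ and $r_y$ by
\[
    u_y(0):=0,\qquad u_y(j):=\E\phi(X_j+y)\quad(j\ge1),\qquad
    r_y:=u_y-B_\alpha u_{y+1}.
\]
Thus $r_y$ is the error made when the first round is replaced by a
binomial thinning.

\begin{lmm}\label{defect}
We have $r_y(0)=0$ and $r_y(j)=O\bigl((1+|y|)^dq^j\bigr)$ for $j\ge1$.
\end{lmm}
\begin{proof}
The first claim is clear. Lemma~\ref{crude} gives
\begin{equation}\label{u-bd}
    u_y(j)=O\bigl((1+|y|)^dj^d\bigr),
\end{equation}
which settles $j=1$. In a round with $j\ge2$ players, let $N_j$ be the
number of those whose hand is in $W$; its law is $\Bin(j,\alpha)$.
Conditioning on the first round gives $u_y(j)=\E u_{y+1}(I_j)$, so that
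\[
    r_y(j)=\E\bigl(u_{y+1}(I_j)-u_{y+1}(N_j)\bigr).
\]
Both $I_j$ and $N_j$ are at most $j$. They are equal unless some hand
is missing, which has probability at most $m(1-p_*)^j$. The claim
follows from \eqref{u-bd}, because $j^d(1-p_*)^j=O(q^j)$.
\end{proof}

\paragraph{Asymptotics.}
Adding up the defects gives the main estimate.

\begin{pro}\label{key}
The series
\[
    Q_\phi(\lambda):=\sum_{y\in\Z-\lambda}\tilde r_y(\alpha^y)
    \qquad(\lambda\in\R)
\]
converges absolutely to a bounded $1$-periodic function, and
\[
    \E\phi(X_n-\log_{1/\alpha}n)
    =Q_\phi(\log_{1/\alpha}n)+O\left(n^{-1}\right).
\]
\end{pro}
\begin{proof}
For $s=1,2$, put $g_s(y):=(1+|y|)^d\alpha^{sy}e^{-c\alpha^y}$. Since
$x^se^{-cx}=O(\min\{x,1/x\})$ for $x>0$, we have
$g_s(y)=O\bigl((1+|y|)^d\alpha^{|y|}\bigr)$, and so
\begin{equation}\label{g-sum}
    \sum_{y\in\Z-\lambda}g_s(y)=O(1)\qquad\text{uniformly in }\lambda.
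\end{equation}
Lemma~\ref{defect} and the inequality $e^{-x}(e^{qx}-1)\le xe^{-cx}$
give
\begin{equation}\label{r-bd}
    \tilde r_y(\alpha^y)=O(g_1(y)).
\end{equation}
Hence the series converges absolutely and is bounded. It is periodic
because the set $\Z-\lambda$ depends only on $\lambda$ modulo $1$.

Now take $\lambda=\log_{1/\alpha}n$. By \eqref{thin}, the following
sum telescopes:
\[
    \sum_{0\le k<K}B_{\alpha^k}r_{k-\lambda}(n)
    =u_{-\lambda}(n)-B_{\alpha^K}u_{K-\lambda}(n).
\]
For fixed $n$, the last term tends to zero as $K\to\infty$, by
\eqref{u-bd} and $\PP(\Bin(n,\alpha^K)\ne0)\le n\alpha^K$. Thus
\begin{equation}\label{exact}
    \E\phi(X_n-\lambda)=\sum_{k\ge0}B_{\alpha^k}r_{k-\lambda}(n).
\end{equation}
We compare this with $Q_\phi(\lambda)$ term by term. Put
$y=k-\lambda$, so that $n\alpha^k=\alpha^y$. For $k\ge0$,
Lemmas~\ref{lecam} and \ref{defect} with $t=\alpha^k$ give
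\[
    B_{\alpha^k}r_y(n)-\tilde r_y(\alpha^y)=O\bigl(g_2(y)/n\bigr).
\]
The terms with $k<0$ occur only in $Q_\phi(\lambda)$. For these
$\alpha^y>n$, so $g_1(y)\le g_2(y)/n$, and by \eqref{r-bd} they too
are $O(g_2(y)/n)$. Summing over $k\in\Z$ with \eqref{g-sum} completes
the proof.
\end{proof}

\paragraph{Mean and variance.}
It remains only to choose $\phi$.

\begin{thm}[Log-games]\label{thm1}
If $\rho=1$, there are bounded $1$-periodic functions $P_1$ and $P_2$
such that
\begin{align*}
    \E(X_n)&=\log_{1/\alpha}n+P_1(\log_{1/\alpha}n)
             +O\left(n^{-1}\right),\\
    \V(X_n)&=P_2(\log_{1/\alpha}n)+O\left(n^{-1}\right).
\end{align*}
\end{thm}
\begin{proof}
Apply Proposition~\ref{key} to $\phi_1(x)=x$ and $\phi_2(x)=x^2$, and
take $P_1:=Q_{\phi_1}$ and $P_2:=Q_{\phi_2}-Q_{\phi_1}^2$.
\end{proof}

\begin{Rem}
The functions $x^d$ give the same conclusion for every central moment.
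For such $\phi$, integrating the series term by term shows that the
coefficient of $e^{2\pi ik\lambda}$ in the Fourier series of $Q_\phi$
is $\int_\R\tilde r_y(\alpha^y)e^{2\pi iky}\,\mathrm{d}y$. The
substitution $x=\alpha^y$ turns this into a Mellin integral.
\end{Rem}

\paragraph{Limit law.}
The approximating distribution is expressed through the same functions
as in \cite{FuHwIt}, namely
\[
    \tilde A_j(x):=e^{-x}\sum_{i\ge1}\PP(X_i\le j)\frac{x^i}{i!},
    \qquad
    \tilde R_j(x):=\tilde A_j(x)-\tilde A_{j-1}(\alpha x)
    \qquad(j\in\Z).
\]
Both vanish for $j<0$, and $\tilde R_0(x)=xe^{-x}$. Let
$\vartheta(n):=\{\log_{1/\alpha}n\}$.

\begin{thm}[Log-games]\label{thm2}
If $\rho=1$, then, uniformly in $\ell\in\Z$,
\[
    \PP\bigl(X_n\le\lfloor\log_{1/\alpha}n\rfloor+\ell\bigr)
    =\sum_{j\ge0}\tilde R_j\bigl(\alpha^{-\vartheta(n)+\ell-j}\bigr)
    +O\left(n^{-1}\right).
\]
\end{thm}
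\begin{proof}
Let $\lambda=\log_{1/\alpha}n$, and let $\phi$ be the indicator of
$(-\infty,\ell-\vartheta(n)]$. The left-hand side is
$\E\phi(X_n-\lambda)$. The elements of $\Z-\lambda$ are the numbers
$y=\ell-\vartheta(n)-j$ with $j\in\Z$. For such $y$ we have
$\tilde u_y=\tilde A_j$ and $\tilde u_{y+1}=\tilde A_{j-1}$, hence
$\tilde r_y=\tilde R_j$ by \eqref{thin}. So the sum on the right is
$Q_\phi(\lambda)$. Now apply Proposition~\ref{key} with $d=1$; its
$O$-constant does not depend on $\phi$.
\end{proof}

\begin{Rem}
Since $Q_\phi$ is linear in $\phi$, we may also take for $\phi$ any
finite sum, with signs $\pm1$, of the indicators of the disjoint
intervals $(\ell-1-\vartheta(n),\ell-\vartheta(n)]$. This shows that
the error in Theorem~\ref{thm2} is $O(n^{-1})$ even in total
variation.
\end{Rem}

\subsection{Exp-games}\label{exp-case}

When $\rho<1$, nearly the whole game is spent waiting for the first
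elimination.

\begin{thm}[Exp-games]\label{thm3}
If $\rho<1$, then
\[
    \nu\rho^nX_n\dto\mathrm{Exp}(1),
\]
and all moments converge. In particular,
$\E(X_n)\sim\nu^{-1}\rho^{-n}$ and $\V(X_n)\sim\nu^{-2}\rho^{-2n}$.
\end{thm}
\begin{proof}
Since $\varpi_n\to0$, for every $x\ge0$,
\[
    \PP(\varpi_nT_n>x)=(1-\varpi_n)^{\lfloor x/\varpi_n\rfloor}
    \to e^{-x}.
\]
The first elimination leaves $j<n$ players with probability
$\PP(I_n=j)/\varpi_n$, and
\[
    \PP(I_n=j)\le\sum_{S\in\WD}\binom nj p(W_S)^jp(D_S)^{n-j}.
\]
By Lemma~\ref{crude} and the binomial theorem,
\begin{equation}\label{rest}
    \varpi_n\E(X_n-T_n)=\sum_{1\le j<n}\PP(I_n=j)\,\E(X_j)
    =O\Biggl(\sum_{S\in\WD}
    \Bigl(\frac{p(W_S)}{\rho}+p(D_S)\Bigr)^n\Biggr).
\end{equation}
This tends to zero, because $p(W_S)/\rho+p(D_S)<p(S)/\rho\le1$. As
$X_n\ge T_n$, it follows that $\varpi_n(X_n-T_n)\to0$ in probability,
and \eqref{notie} gives the limit law. By Lemma~\ref{crude}, every
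moment of $\rho^nX_n$ is bounded in $n$. All powers of $\rho^nX_n$ are
therefore uniformly integrable, and the moments converge.
\end{proof}

The splitting at $T_n$ and the estimate \eqref{rest} are taken from
\cite{FuHwIt}, where the estimate is made for moments of every order.
Lemma~\ref{crude} makes the first order sufficient.

\section{Applications}\label{examples}

We check the theorems against the two games of Section~\ref{intro}.

\paragraph{Coin-tossing and acyclic cliques.}
The series in Theorem~\ref{thm2} telescopes: with
$z=\alpha^{\ell-\vartheta(n)}$, its value is
$\lim_{j\to\infty}\tilde A_j(\alpha^{-j}z)$. Suppose that the hands
are the equally likely digits $0,\dots,m-1$ and that the smallest
digit shown wins, so that $\alpha=1/m$. Let every player draw $j$
digits in advance and read them as a number in base $m$. Then
$X_n\le j$ exactly when the smallest of these numbers occurs only
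once. With a Poisson number of players of mean $m^jz$, the $m^j$
values have independent Poisson($z$) multiplicities. Hence
\[
    \tilde A_j(m^jz)=\sum_{1\le i\le m^j}ze^{-iz}
    \longrightarrow\frac{z}{e^z-1},
\]
in agreement with \cite{FuHwIt}. The case $m=2$ is \eqref{fair}.

\paragraph{Rock-paper-scissors.}
The WOD sets are the three pairs of hands. For equally likely hands,
$\rho=\frac23$ and $\nu=3$, and Theorem~\ref{thm3} gives \eqref{rps}.

\section{Extensions}\label{ext}

\subsection{The total number of hands}

Let $Y_n$ count all hands shown during an exp-game. Then
$T_n\le Y_n/n\le X_n$. The proof of Theorem~\ref{thm3} therefore also
gives $\nu\rho^nY_n/n\dto\mathrm{Exp}(1)$ with all moments, which is
\cite[Theorem 5]{FuHwIt}. The other two supplementary results of that
paper, on the number of hands in log-games and on counting without
ties, are not considered here.

\subsection{Perturbed binomial thinning}

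Consider any elimination procedure in which a round with $n\ge2$
players leaves $I_n\in\{1,\dots,n\}$ of them, independently of the
past, where $\PP(I_n=n)<1$. Assume that, for some $\alpha\in(0,1)$,
the total variation distance between $I_n$ and $\Bin(n,\alpha)$ is
$O(\beta^n)$ with $0<\beta<1$. Then $\varpi_n$ is bounded below, so
$\|X_n\|_d=O(n)$ as in Lemma~\ref{crude}. Lemma~\ref{defect} holds for
any $q\in(\beta,1)$, by an optimal coupling of $I_j$ and $N_j$.
Nothing else about the game was used. So, taking $c=1-q$, we obtain
Proposition~\ref{key} and Theorems~\ref{thm1} and \ref{thm2} for all
such procedures, with no monotonicity assumption.

\section{A concluding remark}\label{con}

Identity \eqref{exact} shows where the periodicity and the error term
in log-games come from. The defect is negligible while many players
remain, so the terms that matter are those with $n\alpha^k$ of order
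one. For these, $\Bin(n,\alpha^k)$ is within
$O(n\alpha^{2k})=O(n^{-1})$ of a Poisson law. The means $n\alpha^k$ of
these Poisson laws form a geometric progression, which depends on $n$
only through $\{\log_{1/\alpha}n\}$.

\end{document}
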